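# The sharp collapsibility threshold for random clique complexes and the multiparameter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the lower multiparameter random simplicial complex collapses to dimension $d-1$. There are two obstructions: a giant core, which appears when the expected degree of a $(d-1)$-face passes an explicit constant $\gamma_d$, and certain joins of simplex boundaries. This replaces a sufficient condition of Kogan by a necessary and sufficient one. For the clique complex of $G(n,p)$ we obtain the one-sided sharp threshold $p=(\gamma_d/n)^{1/d}$, previously known only up to a constant factor.

## 1. Introduction

Let $p_i=p_i(n)\in[0,1]$. For $A\subseteq[n]$ with $|A|\ge2$, let $\xi_A$ be independent Bernoulli variables of mean $p_{|A|-1}$. The *lower multiparameter complex* $X$ of Costa and Farber [CF] consists of the sets $F$ such that $\xi_A=1$ for all $A\subseteq F$ with $|A|\ge 2$. The choice $(p,1,1,\dots)$ gives the clique complex of $G(n,p)$. The choice $(1,\dots,1,p_d,0,\dots)$ gives the Linial–Meshulam complex.

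Fix $d\ge2$. A complex is *$d$-collapsible* if elementary collapses reduce it to dimension at most $d-1$. We write $f_i$ for the number of $i$-faces, and "whp" for "with probability tending to 1". Put
$$\lambda_j=n\prod_{i=1}^j p_i^{\binom ji},\qquad \lambda=\lambda_d,\qquad \gamma_d=\min_{0<t<1}\frac{-\log(1-t)}{t^d}.$$
Thus $\gamma_d>1$ and $\gamma_2\approx2.455$.

### Previous results

* **General parameters.** For $p_i=n^{-\alpha_i}$, Kogan [Ko] proved that $X$ is whp $d$-collapsible if
$$\sum_{i=1}^d\binom{d+2}{i+1}\alpha_i>d+2.\tag{K}$$
This matches Fowler's cohomological obstruction [F] when all $\alpha_i$ are positive. The case of equality is left open in [Ko].
* **Linial–Meshulam complexes.** Apart from simplex boundaries, the threshold is $p_d=\gamma_d/n$. This is due to Aronshtam, Linial, Łuczak and Meshulam [ALLM] and Aronshtam and Linial [AL].
* **Clique complexes.** Malen [M] proved $d$-collapsibility for $p=n^{-\alpha}$ with $\alpha>1/d$. For $p=cn^{-1/d}$ with $c<1/(2^{2d+1}d)$, Newman [N] proved that cross-polytope boundaries are the only obstructions. He identified the counting of cores as the main obstacle to transferring the Linial–Meshulam results. In the other direction, homology is an obstruction once $c^d$ exceeds the Linial–Peled constant, which is larger than $\gamma_d$ (see [LP, Ka]).

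The positive results of [Ko, M, N] rely on all strongly connected components being small. Dhara and Kang [DK] prove this smallness for $\lambda<1/d$ and show, for $d=2$, that it fails just above $1/d$. Reaching $\gamma_d$ therefore requires a different argument.

### New results

Call $d$-faces *cells* and $(d-1)$-faces *ridges*. A *core* is a nonempty family of cells in which every ridge of every member lies in another member. A family of cells is *connected* if it is connected through shared ridges. A core consisting of maximal faces survives every sequence of collapses, since the first member to be removed would need a free ridge.

**Theorem 1.** Let the $p_i(n)$ be arbitrary.

(a) If $\limsup\lambda<\gamma_d$, there is a constant $C_*$ such that whp every connected core of $X$ has at most $C_*$ vertices.

(b) If $\lambda\to\ell\in(\gamma_d,\infty)$, then whp $X$ has a core that consists of maximal faces and contains a positive proportion of all cells.

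For the full criterion we assume:

**(H)** There is a fixed set $I$ such that $p_i\equiv1$ for $i\notin I$ and $\limsup p_i<1$ for each $i\in I$. Also $p_j=O(n^{-c})$ for some fixed $j$ and $c>0$.

For $1\le r\le d$, write $d+1=ar+b$ with $0\le b<r$. Let $S_r$ be the $d$-sphere $(\partial\Delta^r)^{*a}*\partial\Delta^b$, where $*$ denotes join and $\partial\Delta^0=\{\emptyset\}$. For $r>d$ let $S_r=\partial\Delta^r$. Put
$$r^-=\max\{i\in I:i\le d\},\qquad r^+=\min\{i\in I:i>d\},$$
$$\mu(K)=n^{f_0(K)}\prod_{i\ge1}p_i^{f_i(K)},\qquad \mu_*=\mu(S_{r^-})+\mu(S_{r^+}).$$
A term is omitted if its index does not exist. We use $0^0=1$ and $0\cdot\infty=0$.

**Theorem 2.** Assume (H), and let $P_n$ be the probability that $X$ is $d$-collapsible.

(a) If $\liminf\lambda>\gamma_d$, then $P_n\to0$.

(b) If $\limsup\lambda<\gamma_d$, then $P_n\to1$ if and only if $\mu_*\to0$, and $P_n\to0$ if and only if $\mu_*\to\infty$.

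Since $\gamma_d>1$, this settles every choice of exponents, including the boundary cases.

**Corollary 3.** Let $p_i=n^{-\alpha_i}$ with $\alpha_i\in[0,\infty]$ not all zero. Then $X$ is whp $d$-collapsible if and only if
$$\sum_{i=1}^d\binom di\alpha_i\ge1\qquad\text{and}\qquad\sum_{i\ge1}f_i(S_r)\alpha_i>f_0(S_r)\ \text{ for } r\in\{r^-,r^+\}.$$

For example, let $d=5$, $p_2=n^{-\alpha}$, and all other $p_i=1$. Condition (K) requires $\alpha>1/5$, and the giant core appears at $\alpha=1/10$. The true condition is $\alpha>1/9$, because $S_2$ has 9 vertices and 81 triangles.

**Theorem 4.** Let $X$ be the clique complex of $G(n,cn^{-1/d})$.

(a) If $c^d<\gamma_d$, then whp $X$ collapses to a complex of dimension at most $d$ whose cells form vertex-disjoint boundaries of $(d+1)$-dimensional cross-polytopes. Their number is asymptotically Poisson with mean $\nu=c^{2d(d+1)}/(2^{d+1}(d+1)!)$. In particular $P_n\to e^{-\nu}$.

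(b) If $c^d>\gamma_d$, then whp a positive proportion of the cells survives every sequence of collapses.

For $d=2$ it follows that $\pi_1(X)$ is whp free when $c<\sqrt{\gamma_2}\approx1.567$. The previous bound was $c<1/64$ [N]. We do not treat the window $\lambda\to\gamma_d$ or the upper model of [Ko].

### Tools and credits

We use two standard inequalities for product measures. By Harris's inequality, decreasing events are positively correlated, and an increasing event is negatively correlated with a decreasing one. By the van den Berg–Kesten (BK) inequality, the probability that several increasing events occur on disjoint sets of variables is at most the product of their probabilities.

The branching recursion below comes from [ALLM]. Deriving a core from a branching process is in the spirit of Riordan [R], and the reduction to witnesses of intermediate size is the device of Aizenman and Lebowitz [AiL]. Section 5 extends an argument of Goff, Klee and Novik [GKN], who proved Nevo's conjecture [Ne] that the spheres $S_r$, $r\le d$, minimize face numbers among $d$-complexes with top homology and no missing face of dimension above $r$.

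## 2. Preliminaries

### Open pairs

Let $q=\lambda/n$ and $\delta=2^{-d}$, and suppose $\lambda=O(1)$. The exponents in the product $q$ sum to $2^d-1$. So for large $n$ there is $s=s(n)\le d$ with $p_s\le n^{-\delta}$.

For a $d$-set $\sigma$ and $v\notin\sigma$, call $(\sigma,v)$ *open* if $\xi_{A\cup v}=1$ for all nonempty $A\subseteq\sigma$. This has probability $q$. If $\sigma\in X$, it is equivalent to $\sigma\cup v\in X$. For $\sigma\ne\sigma'$ we have
$$\mathbb P\big((\sigma,v)\text{ and }(\sigma',v)\text{ are open}\big)\le qn^{-\delta},\tag{1}$$
because some $s$-subset of $\sigma'$ is not contained in $\sigma$. Also $\lambda_{d+1}\le\lambda n^{-\delta}$.

### Growth sequences

A *growth sequence* in a complex is a list of distinct vertices $v_1,\dots,v_m$, with $m>d$, together with cells $\tau_j$ $(d<j\le m)$ such that $v_j\in\tau_j\subseteq\{v_1,\dots,v_j\}$. We say that $\tau_j$ is *attached along* $\tau_j\setminus v_j$. For $j\le d$ put $\tau_j=\{v_1,\dots,v_j\}$.

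A subset of $\{v_1,\dots,v_m\}$ with last vertex $v_j$ is *planned* if it lies in $\tau_j$, and *unplanned* otherwise. The empty set is planned. The planned cells are exactly the $\tau_j$ with $j>d$. We shall use the following observation.

**(∗)** If a ridge $\sigma$ has last vertex $v_j$, every planned cell containing $\sigma$, other than $\tau_j$, is attached along $\sigma$.

A connected family of cells gives a growth sequence on its vertex set: list the cells so that each shares a ridge with an earlier one, and keep those that bring a new vertex.

**Lemma 5.** If $\lambda=O(1)$, there is a constant $C$ such that the following event $\mathcal G$ holds whp. For every growth sequence in $X$ on a set $U$ of $m\le\log^2n$ vertices, the unplanned faces of $X[U]$ of dimension at least $d$ together cover at most $C(1+m\log m/\log n)$ vertices.

*Proof.* The pairs $(\tau_j\setminus v_j,v_j)$ use disjoint sets of variables, all indexed by planned sets. So the expected number of growth sequences of length $m$ with $x$ specified unplanned $s$-faces is at most
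$$n^m m^{dm}q^{m-d}\big(m^{d+1}n^{-\delta}\big)^x\le n^d\lambda^{m-d}m^{dm}n^{-\delta x/2}.$$
This is at most $1/n$ for $x=\lceil C'(1+m\log m/\log n)\rceil$ with $C'$ large. Hence whp, for every sequence under consideration, the union $B_0$ of the unplanned $s$-faces has at most $(d+1)x$ vertices.

Let $\tau$ be an unplanned face of dimension at least $d$, with last vertex $v_j$. The set $\tau\setminus\tau_j$ is nonempty, and each of its vertices lies together with $v_j$ in an unplanned $s$-face. Therefore $\tau\subseteq\bigcup_{v_i\in B_0}\tau_i$, a set of at most $(d+1)^2x$ vertices. ∎

### Supports

Every $d$-set $\sigma$ has a trivial *support of depth* $0$. A *support of depth $j+1$* on $\sigma$ consists of an open pair $(\sigma,v)$ and supports of depth $j$ on the other $d$ subsets of $\sigma\cup v$ of size $d$. All vertices added in this recursion must be distinct and outside $\sigma$. Consequently the open pairs of a support use disjoint sets of variables.

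Let $\theta_j$ be the probability that a given $d$-set has a support of depth $j$. By BK, a support of depth $j+1$ starting with a given $v$ exists with probability at most $q\theta_j^d$. Harris's inequality then gives
$$\theta_{j+1}\le1-(1-q\theta_j^d)^n\le\lambda\theta_j^d.\tag{2}$$
Given $\ell>0$, put
$$g(t)=1-e^{-\ell t^d},\qquad t_0=1,\qquad t_{j+1}=g(t_j).$$
If $\limsup\lambda\le\ell$, then (2) gives $\limsup\theta_j\le t_j$ for each fixed $j$.

The $t_j$ decrease strictly to the largest fixed point $t_*$ of $g$. The positive fixed points are the solutions of $\psi(t)=\ell$, where
$$\psi(t)=-t^{-d}\log(1-t)=\sum_{k\ge1}t^{k-d}/k.$$
This function is strictly convex and tends to infinity at both ends of $(0,1)$. So $t_*=0$ if $\ell<\gamma_d$. If $\ell>\gamma_d$, then $t_*>0$ and $\psi'(t_*)>0$, which is equivalent to
$$g'(t_*)=d\ell t_*^{d-1}(1-t_*)<1.\tag{3}$$

### A counting lemma

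Write $N_j=\mathbb Ef_j(X)$, so that $N_j\asymp n\lambda_1\cdots\lambda_j$.

**Lemma 6.** Fix $j$ with $\liminf\lambda_j>0$, and fix $c\in(0,1]$. Then $f_j(X)=(1+o(1))N_j$ whp. Suppose some $j$-faces are declared good, and that for every fixed $k$, uniformly over $k$ disjoint $(j+1)$-sets,
$$\mathbb P(\text{none is good}\mid\text{all are faces})\le(1-c)^k+o(1).$$
Then whp there are at least $cN_j/2$ good faces.

*Proof.* Since $\lambda_1\ge\dots\ge\lambda_j$, we have $N_i\to\infty$ for $i\le j$. The expected number of intersecting pairs of $j$-faces is $O(\sum_{i\le j}N_j^2/N_i)=o(N_j^2)$. Disjoint faces appear independently, so Chebyshev's inequality gives the first claim. Moreover, whp only $o(N_j^k)$ ordered $k$-tuples of $j$-faces fail to be disjoint.

On these events, having fewer than $cN_j/2$ good faces yields at least $((1-c/2)^k-o(1))N_j^k$ disjoint tuples with no good member. By Markov's inequality this has probability at most $\big(\frac{1-c}{1-c/2}\big)^k+o(1)$. Let $k\to\infty$. ∎

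## 3. Proof of Theorem 1(a)

Choose $\ell\ge1$ with $\limsup\lambda<\ell<\gamma_d$, and choose $j_0$ with $\ell t_{j_0}<1/e$. For large $n$, (2) gives $\ell\theta_{j+1}\le(\ell\theta_j)^2$, so $\theta_{j_0+i}\le\exp(-2^i)$. Put $h=\lceil3\log\log n\rceil$. Then $n^d\theta_h\to0$, so whp no ridge has a support of depth $h$. Assume this and $\mathcal G$.

By Lemma 5 there is a constant $k$ such that, in every growth sequence of length at most $\sqrt{\log n}$, fewer than $k$ ridges lie in unplanned cells.

Suppose a connected core $\mathcal C$ has at least $d+k$ vertices. Take a growth sequence of length $d+k$ with cells in $\mathcal C$. Each of its $k$ planned cells has $d$ ridges containing its last vertex, and these $dk$ ridges are distinct. By (∗), at least $dk-k\ge k$ of them lie in only one planned cell.

For $k$ such ridges in turn, try to build a support of depth $h$ as follows. To process a ridge $\sigma$ lying in only one planned cell, choose a different cell $\sigma\cup v\in\mathcal C$.

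* If $v$ is new, append it to the sequence with this cell. Unless depth $h$ has been reached, go on to process the $d$ new ridges. By (∗), each lies in only one planned cell until it is processed.
* If $v$ is not new, stop this attempt. In this case $\sigma\cup v$ is unplanned.

No support of depth $h$ exists, so every attempt stops. We obtain $k$ distinct ridges, each lying in an unplanned cell.

Now keep only the first $d+k$ vertices, the vertices of these unplanned cells, and their ancestors in the partial supports. This is a growth sequence of length $O(h)\le\sqrt{\log n}$ in which the same cells are unplanned. That contradicts the choice of $k$. So we may take $C_*=d+k$. ∎

## 4. Proof of Theorem 1(b)

Let $\lambda\to\ell>\gamma_d$, and put
$$N=N_d,\qquad m_0=\lfloor\sqrt{\log n}\rfloor,\qquad m_1=\lceil\log n\,\log\log n\rceil.$$
By (3), we can fix $u\in(0,t_*)$ close to $t_*$, and then a large integer $R$, such that
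$$g(u)>u,\qquad d\,t_R^{d-1}\big(t_R-g(u)\big)<t_R^d-u^d.\tag{4}$$

### 4.1 Peeling

In round $0$, delete all cells that are not maximal faces of $X$. In each later round, delete simultaneously every remaining cell that has a ridge in no other remaining cell. Let $\rho(\tau)\in\{0,1,\dots,\infty\}$ be the round in which $\tau$ is deleted. The cells with $\rho=\infty$, if there are any, form a core of maximal faces.

We show that whp $\Omega(N)$ cells have $\rho>m_0$, while only $o(N)$ have $m_0<\rho<\infty$.

### 4.2 Many cells survive $m_0$ rounds

Since $g(u)>u$, there are $\ell'<\ell$ and an integer $k_0$ such that $Y=\min(\mathrm{Poisson}(\ell'),k_0)$ satisfies
$$1-\mathbb E(1-u^d)^Y\ge u.\tag{5}$$

Condition on $k$ fixed disjoint $(d+1)$-sets, the *roots*, being cells. Declare their vertices used, and explore from all their ridges for $m_0$ generations. To process a ridge $\sigma$, test the pairs $(\sigma,v)$ with $v$ unused, one at a time, until $k_0$ are found open or none remain. Each success makes $v$ used and produces a cell with $d$ new ridges. In total there are $n^{o(1)}$ ridges and used vertices.

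For an unused $v$, the only information about variables containing $v$ is that its earlier tests failed. By (1), each test therefore succeeds with conditional probability at least $q(1-n^{-\delta+o(1)})$. For large $n$, the number of successes at each ridge, given the past, stochastically dominates $Y$. So the exploration can be coupled to contain independent branching trees in which each ridge produces $Y$ cells.

By (5) and induction on the depth, each such tree contains a support of depth $m_0$ with probability at least $u$. Thus, with probability at least $1-(1-u^{d+1})^k$, some root has such supports on all its ridges.

Whp all roots and explored cells are maximal. Indeed, each is the end of a chain of at most $m_0$ open pairs with new vertices, starting at a root. The expected number of such chains is $e^{O(m_0)}=n^{o(1)}$. Condition on one chain. A vertex outside the chain and the roots extends its last cell with total probability at most $\lambda_{d+1}=O(n^{-\delta})$. Extension by one of the other $O(m_0)$ vertices requires an $s$-face on which we have not conditioned. So the overall failure probability is at most $n^{-\delta+o(1)}$.

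Consider a root, counted as generation $0$, with supports of depth $m_0$ on all its ridges, and suppose all these cells are maximal. By induction on $j$, those of generation at most $m_0-j$ remain after round $j$. So the root has $\rho>m_0$. Lemma 6 now gives
$$\#\{\tau:\rho(\tau)>m_0\}\ge u^{d+1}N/2\quad\text{whp}.\tag{6}$$

### 4.3 A convergent sum over trees

A *shape* is a finite rooted ordered tree whose nodes have labels in $\{0,\dots,R\}$ and are marked regular or irregular, subject to the following *label rule*. A regular leaf has label $0$. Any other regular node has label $\min(R,1+b)$, where $b$ is the largest label of its children.

Put
$$\kappa_j=\sum_{i=0}^{d-1}t_{\min(j+1,R)}^{\,i}\,t_j^{\,d-1-i}\qquad(0\le j\le R).$$
A node with $k$ children has weight $z\ell e^{-\ell}\kappa_j/k!$ if it is regular with label $j$, and weight $\varepsilon/k!$ if it is irregular. The weight $w(T)$ of a shape is the product of its node weights.

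**Lemma 7.** There are $z>1$ and $\varepsilon\in(0,1)$ such that $\sum_Tw(T)<\infty$.

*Proof.* For $G=(G_0,\dots,G_R)$ write $H_j=\sum_{i<j}G_i$ and $H=\sum_iG_i$. Define
$$\Phi_j(G)=\varepsilon e^H+z\ell e^{-\ell}\kappa_j\cdot\begin{cases}1,&j=0,\\ e^{H_j}-e^{H_{j-1}},&0<j<R,\\ e^H-e^{H_{R-1}},&j=R.\end{cases}$$
The $k$-th iterate of $\Phi$ at $0$ lists, by root label, the total weight of shapes with at most $k$ levels. Each $\Phi_j$ is a power series with nonnegative coefficients. It therefore suffices to find $G\ge0$ with $\Phi(G)\le G$.

Define $G_0,\dots,G_R$ successively by the displayed formulas, with $H$ replaced by the constant $\eta=\ell(1-u^d)$. First take $z=1$ and $\varepsilon=0$. For $j<R$ we have $\kappa_j(t_j-t_{j+1})=t_j^d-t_{j+1}^d$, so induction gives
$$G_j=\ell(t_j^d-t_{j+1}^d)\quad(j<R),\qquad G_R=\ell d\,t_R^{d-1}\big(t_R-g(u)\big).$$
These numbers are positive, and by (4) their sum is less than $\eta$. By continuity, both properties persist for some $z>1$ and $\varepsilon\in(0,1)$. Then $\Phi(G)\le G$. ∎

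### 4.4 Witnesses

For a ridge $\sigma$ of a cell $\tau$, let $a(\sigma,\tau)$ be the largest value of $\rho$ on the other cells containing $\sigma$, or $0$ if there are none. For maximal $\tau$,
$$\rho(\tau)=1+\min_\sigma a(\sigma,\tau).\tag{7}$$

If $1\le\rho(\tau)<\infty$, the *exit* $\phi(\tau)$ is the lexicographically first minimizer in (7). The *predecessors* of $\tau$ are the other maximal cells containing $\phi(\tau)$. They have smaller $\rho$, so $\phi$ is injective. Let $W(\tau)$ be the smallest set that contains $\tau$ and is closed under taking predecessors. By (7), $|W(\tau)|\ge\rho(\tau)$.

A *witness* with root $\tau$ is the union of $\{\tau\}$ with the sets $W(\tau')$ for some of the predecessors $\tau'$ of $\tau$. Let $Z_m$ be the number of witnesses of size $m$.

**Proposition 8.** There is $c>0$ such that $\mathbb E[Z_m\mathbf 1_{\mathcal G}]\le Ne^{-cm}$ for large $n$ and all $m_0\le m\le2m_1$.

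*Proof.* **Step 1: certificates.** Put $\Lambda=(\log\log n)^{2d+3}$. A *certificate* consists of the following deterministic data:

* a shape with $m$ nodes, at most $\Lambda$ of them irregular, the root being irregular;
* an identification of the nodes with distinct $(d+1)$-subsets of $[n]$;
* distinct $d$-sets $\phi(\tau)\subset\tau$, called exits, such that every child of $\tau$ has the form $\phi(\tau)\cup v$.

Call $v$ the *apex* of that child and $\phi(\tau)$ its *entrance*. A non-root node is *fresh* if its apex lies in no earlier node in depth-first preorder. We require all regular nodes to be fresh.

The *sides* of a fresh node are its $d-1$ subsets of size $d$ other than its entrance and exit. If the node has label $j$, a side has *demand* $\min(j+1,R)$ when it precedes the exit lexicographically, and demand $j$ otherwise.

Let $U_0$ be the union of the nodes. The certificate is *valid* if the following hold.

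**(V1)** The root is a face, and the pair (entrance, apex) of every fresh node is open. The sides of the regular nodes have supports of the demanded depths, whose added vertices are all distinct and outside $U_0$.

**(V2)** No pair $(\phi(\tau),v)$ with $\tau$ regular and $v\notin U_0$ is open.

**Step 2: witnesses give valid certificates.** Assume $\mathcal G$, and let $W$ be a witness of size $m$. Fix a spanning tree of $W$, with the same root, in which children are predecessors. Order the children of each node arbitrarily. Use the true exits and the labels $\min(\rho(\tau)-1,R)$. We show that the regular nodes can be chosen to give a valid certificate.

The root and the fresh nodes form a growth sequence on $U_0$. All other nodes are unplanned cells. We extend this sequence in two stages.

First we try to build the supports. By (7) and the choice of exits, $a(\sigma,\tau)$ is at least the demand for every side $\sigma$ of a fresh node $\tau$. Whenever $a(\sigma,\tau)\ge j\ge1$, there is a cell $\tau'=\sigma\cup v\ne\tau$ with $\rho(\tau')\ge j$, and all its ridges $\sigma'$ satisfy $a(\sigma',\tau')\ge j-1$. Apply this recursively to each side in turn, appending $v$ and $\tau'$ at each step. If $v$ is not new, stop the attempt for that side and call $\sigma$ a *failure ridge*. Each processed ridge contains the last vertex of the planned cell from which it is processed. Hence no ridge is processed twice.

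Second, for every node whose exit lies in a $(d+1)$-face, choose one such face and append its new vertices, of which there are at most two.

The final sequence has $O(m)$ vertices. By $\mathcal G$, a set $B$ of $O((\log\log n)^2)$ vertices contains all its unplanned faces of dimension at least $d$. We make two claims.

*Every failure ridge $\sigma$ lies in $B$.* Let $\tau,\tau'$ be the cells at the failed step. The claim is clear if $\tau'$ is unplanned. Otherwise $\tau'$ was attached along $\sigma$, by (∗). Since $\sigma$ had not been processed before, $\tau'$ is a fresh node, and $\sigma=\phi(\tau'')$ for its parent $\tau''$. The node $\tau''$ is not the root, because $\sigma$ contains a later vertex. If $\tau''$ were fresh, its apex would be the last vertex of $\sigma$, forcing $\tau''=\tau$. This is impossible, since a side of $\tau$ is not its exit. So $\tau''$ is unplanned, and $\sigma\subseteq B$.

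*If $\tau$ is fresh and $\phi(\tau)\not\subseteq B$, then the other cells containing $\phi(\tau)$ are exactly the children of $\tau$.* By the second stage, each such cell $\tau'$ is maximal. It is therefore a predecessor of $\tau$ and belongs to $W$. It is planned, since $\tau'\not\subseteq B$. By (∗) its entrance is $\phi(\tau)$, and injectivity of $\phi$ shows that its parent is $\tau$.

Declare a node regular if it is fresh, its exit is not contained in $B$, and the attempts at all its sides succeeded. At most $1+|B|^{d+1}+2|B|^d\le\Lambda$ nodes are irregular. Condition (V1) holds by construction. The second claim gives (V2) and, together with (7), the label rule.

Give a certificate the *multiplier* $\prod_\tau1/k_\tau!$, where $k_\tau$ is the number of children of $\tau$. Every ordering of the spanning tree gave a valid certificate, and the certificate determines the witness. Hence, on $\mathcal G$, $Z_m$ is at most the sum of the multipliers of the valid certificates.

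**Step 3: the probability of validity.** Fix a certificate with $k$ regular nodes. By BK,
$$\mathbb P(\mathrm{V1})\le\frac{N}{\binom n{d+1}}\;q^{\#\text{fresh nodes}}\prod_{\text{sides of regular nodes}}\theta_{\text{demand}}.$$
By (1) and inclusion–exclusion, each $v\notin U_0$ violates (V2) with probability at least $kq(1-kn^{-\delta})$. These events are independent for different $v$. So $\mathbb P(\mathrm{V2})\le e^{-(\ell-o(1))k}$, uniformly over certificates. Since (V1) is increasing and (V2) is decreasing, Harris's inequality bounds the probability of validity by the product of these two bounds.

**Step 4: summation.** Fix the shape, and sum this product over the choices of sets and exits, made in preorder.

* The root contributes $(d+1)N$.
* A regular node with label $j$ has at most $n$ possible apexes. Summing also over its $d$ possible exits gives at most $(1+o(1))\ell e^{-\ell}\kappa_j$.
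* An irregular non-root node contributes at most $d(nq+m+d)\le m^2$, allowing for both new and old apexes.

Therefore
$$\mathbb E[Z_m\mathbf 1_{\mathcal G}]\le(d+1)N\,(1+o(1))^m\,z^{-m}\,(zm^2/\varepsilon)^{\Lambda}\sum_Tw(T).$$
Since $\Lambda\log m=o(m)$ for $m\ge m_0$, Lemma 7 finishes the proof. ∎

### 4.5 Conclusion

Suppose that $|W(\tau)|\ge m_1$ for some $\tau$, and choose such a $\tau$ with $\rho(\tau)$ minimal. Every predecessor $\tau'$ has $|W(\tau')|<m_1$. Adding these sets to $\{\tau\}$ one at a time produces a witness of size in $[m_1,2m_1]$. Since $N\le n^{d+1}$, Proposition 8 shows that whp there is no such witness.

So whp every cell with $m_0<\rho(\tau)<\infty$ is the root of a witness $W(\tau)$ of size in $[m_0,m_1]$. By Proposition 8 and Markov's inequality, there are whp $o(N)$ of these. By (6), whp at least $(u^{d+1}/2-o(1))N$ cells have $\rho=\infty$. Since $f_d(X)=(1+o(1))N$ whp, this proves Theorem 1(b). ∎

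## 5. The smallest obstructions

This section is deterministic. For the induction we allow the collapse that removes a last vertex together with the empty face. Then every cone collapses to the complex with no faces.

For $D\ge0$, call a complex *$D$-reducible* if collapses remove all faces with at least $D$ vertices. Thus $d$-collapsible means $(d+1)$-reducible. Collapses whose larger face has fewer than $D$ vertices can always be omitted, because they do not affect the availability of the others. In this section, cells, cores and growth sequences refer to dimension $D-1$.

Write $K-A$ for the complex of faces of $K$ that do not contain $A$.

**Lemma 9.** Let $A\in K$ with $1\le|A|\le D$. If $\operatorname{lk}A$ is $(D-|A|)$-reducible and $K-A$ is $D$-reducible, then $K$ is $D$-reducible.

*Proof.* Replace each collapse $(\sigma,\tau)$ of the link by $(\sigma\cup A,\tau\cup A)$. This leaves $K-A$ together with faces of fewer than $D$ vertices. Now reduce $K-A$. ∎

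Let $D\ge2$. Call the connected components of the union of all cores of $K$ its *core components*. For a core component $\mathcal C$, let $\overline{\mathcal C}$ be the complex generated by the faces of $K$ that contain a cell of $\mathcal C$.

**Lemma 10.** The cells outside the core components can be removed by collapses, after which the complexes $\overline{\mathcal C}$ can be reduced independently. The complex $K$ is $D$-reducible if and only if every $\overline{\mathcal C}$ is. If $K$ is not $D$-reducible, then some connected core has a vertex set $U$ for which $K[U]$ is not $D$-reducible.

*Proof.* The cells of a face with more than $D$ vertices form a connected core, so they lie in one core component. Hence cells outside the core components are maximal. As long as some of them remain, the remaining cells do not form a core, so one of these outside cells has a free ridge and can be collapsed.

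Afterwards the faces with at least $D$ vertices are partitioned among the $\overline{\mathcal C}$, and cells of different components share no ridge. This gives the first statement and the "if" direction.

Conversely, take a reduction of $K$ and keep the collapses $(\sigma,\tau)$ with $\tau\in\overline{\mathcal C}$ and $|\tau|\ge D$. These reduce $\overline{\mathcal C}$, because every face of $K$ containing a cell of $\mathcal C$ belongs to $\overline{\mathcal C}$.

Finally, a core component $\mathcal C$ with vertex set $U$ is also a core component of $K[U]$, with the same $\overline{\mathcal C}$. This gives the last statement. ∎

A *missing face* is a minimal non-face within the vertex set. Fix $r\ge1$, and let $\mathcal M_r$ be the class of complexes with no missing face of dimension above $r$. It is closed under links, induced subcomplexes, and $K\mapsto K-A$ for $|A|\le r+1$.

For $D=ar+b$ with $0\le b<r$, let $S(D)=(\partial\Delta^r)^{*a}*\partial\Delta^b$. Define polynomials
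$$F(K)=\sum_{A\in K}x^{|A|},\qquad T_D(m)=(1+x)^{D-1}\big(1+(m-D+1)x\big),$$
$$E_D(K)=F(K)-T_D(f_0(K)).$$
The polynomial $T_D(m)$ counts the planned sets of a growth sequence of length $m$. Inequalities between polynomials are coefficientwise.

**Proposition 11.** If $K\in\mathcal M_r$ is not $D$-reducible, then $F(K)\ge F(S(D))$. If moreover $D\ge1$ and $K$ is inclusion-minimal with these two properties, then $E_D(K)\ge E_D(S(D))$.

*Proof.* We use induction on $D$, and may assume that $K$ is minimal. For $D=0$ we have $F(K)\ge1$. For $D=1$, $K$ has at least two vertices, and $E_1(K)\ge0=E_1(S(1))$.

Let $D\ge2$. If $K$ has a missing face of dimension at least $D$, then $r\ge D$ and $K\supseteq\partial\Delta^D=S(D)$. By minimality, $K=S(D)$. So assume there is no such missing face.

By minimality and Lemma 10, there is a growth sequence on all vertices of $K$, and $f_0(K)\ge D+1$. Let $v$ be its last vertex. Since $K$ is not a cone, $v$ lies in a missing face $M$. Write $|M|=k+1$, where $1\le k\le\min(r,D-1)$, and put $Q=\partial M*S(D-k)$.

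*Comparing $F(K)$ with $F(Q)$.* For $w\in M$, the link $L_w=\operatorname{lk}_K(M\setminus w)$ has no vertex in $M$. By minimality and Lemma 9, it is not $(D-k)$-reducible. Given $A\subsetneq M$, choose $w\in M\setminus A$. The faces that meet $M$ exactly in $A$ include $A\cup A'$ for all $A'\in L_w$. By induction they contribute at least $x^{|A|}F(S(D-k))$. Summing over all $A$, and separately over those containing $v$, gives
$$F(K)\ge F(Q),\qquad F(\operatorname{lk}_Kv)\ge F(\operatorname{lk}_Qv).\tag{8}$$

*Comparing $E_D(K)$ with $E_D(Q)$.* Choose $L\subseteq L_v$ minimal among the complexes in $\mathcal M_r$ that are not $(D-k)$-reducible. Let $J\subseteq K-v$ be the join of $L$ with the full simplex on $M\setminus v$. By induction, $f_0(J)\ge D$ and
$$E_D(J)=(1+x)^kE_{D-k}(L)\ge(1+x)^kE_{D-k}(S(D-k))=E_D(Q-v).$$

Since $v$ is last, the growth sequence restricts to $K-v$. So $E_D(K-v)$ counts the unplanned faces of $K-v$. The planned faces of $J$ ending at its $i$-th vertex contribute at most $x(1+x)^{\min(i-1,D-1)}$. Hence all planned faces of $J$ contribute at most $T_D(f_0(J))$, and its unplanned faces contribute at least $E_D(J)$. It follows that
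$$E_D(K-v)\ge E_D(J)\ge E_D(Q-v).$$
Now
$$E_D(K)=E_D(K-v)+x\big(F(\operatorname{lk}_Kv)-(1+x)^{D-1}\big),$$
and the same identity holds for $Q$. With (8), this gives $E_D(K)\ge E_D(Q)$.

*Comparing $Q$ with $S(D)$.* For a join of boundaries $\partial\Delta^{a_i}$ with $\sum a_i=D$,
$$F=\sum_jh_jx^j(1+x)^{D-j},\qquad\text{where}\quad\sum_jh_jy^j=\prod_i(1+y+\dots+y^{a_i}).$$
The terms $j=0,1$ sum to $T_D(f_0)$, so $E_D$ is the sum of the terms with $j\ge2$. Replacing two parts $a\ge b\ge1$ by $a+1$ and $b-1$ lowers the product of their two factors by $y^b+\dots+y^a$. Such moves, with $a<r$, transform $Q$ into $S(D)$. Hence $F(Q)\ge F(S(D))$ and $E_D(Q)\ge E_D(S(D))$. ∎

Now take $D=d+1$ and $r\le d$, so that $S(D)=S_r$. For a minimal $K$, Proposition 11 says that $k=f_0(K)-f_0(S_r)\ge0$ and $f_i(K)\ge f_i(S_r)+k\binom di$. Therefore
$$\mu(K)\le\lambda^k\mu(S_r).\tag{9}$$

**Lemma 12.** Let $S$ be a join of simplex boundaries, and let $J\subseteq S$ be a subcomplex with at least one vertex. Then $\mu(J)\ge\mu(S)^{f_0(J)/f_0(S)}$.

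*Proof.* Fix $i$, and let the degree of a vertex be the number of $i$-faces containing it. It suffices to show that the average degree of $S$ is at least that of $J$.

Let $v$ be a vertex of $S$ outside $J$, and let $v'$ be another vertex of the same join factor. Then $J\subseteq S-v$, and $S-v$ is a cone with apex $v'$. The apex of a cone has maximum degree. So every degree in $J$ is at most $\deg_S(v')=\deg_S(v)$. Also each vertex of $J$ has at least as large a degree in $S$ as in $J$. The claim follows. ∎

## 6. Proofs of Theorems 2 and 4

### Proof of Theorem 2(a)

Passing to subsequences, assume that each $\lambda_j$ converges in $[0,\infty]$. If $\lambda$ has a finite limit, apply Theorem 1(b).

Otherwise $\lambda\to\infty$. By (H), $\lambda_j\to0$ for large $j$. So there is $j\ge d$ with $\lambda_j\to\infty$ and $\lambda_{j+1}\to\ell<\infty$.

Condition on a fixed number of disjoint $j$-faces. For each, consider the event that no vertex outside their union extends it. These events are independent, and each has probability $e^{-\ell}+o(1)$. Extension by a vertex of their union has probability $o(1)$. By Lemma 6, whp there are $\Omega(N_j)$ maximal $j$-faces.

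A maximal $j$-face can only be removed together with a $(j-1)$-face. But $N_{j-1}=o(N_j)$, so whp there are too few of those. ∎

### Proof of Theorem 2(b)

Since $\lambda=O(1)$, the index $r^-$ exists. By passing to subsequences, it suffices to prove the two statements below.

*If $\mu_*\to0$ then $P_n\to1$, and if $\mu_*=O(1)$ then $\liminf P_n>0$.*

Let $\mathcal K$ be the finite family consisting of $S_{r^+}$, if it exists, and of the minimal non-$d$-collapsible members of $\mathcal M_{r^-}$ with at most $C_*$ vertices. By (9), $\mu(K)=O(\mu_*)$ for every $K\in\mathcal K$.

Suppose $X$ contains no member of $\mathcal K$. The dimension of a missing face of $X$ belongs to $I$, and a missing face of dimension at least $r^+$ would give a copy of $S_{r^+}$. So $X\in\mathcal M_{r^-}$. If the conclusion of Theorem 1(a) also holds, Lemma 10 shows that $X$ is $d$-collapsible. By Harris's inequality,
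$$P_n\ge\prod_{K\in\mathcal K}\Big(1-\frac{\mu(K)}{n^{f_0(K)}}\Big)^{n^{f_0(K)}}-o(1),$$
which proves the statement.

*Let $S=S_r$ with $r\in\{r^-,r^+\}$. If $\liminf\mu(S)>0$ then $\limsup P_n<1$, and if $\mu(S)\to\infty$ then $P_n\to0$.*

Call a copy of $S$ in $X$ *exact* if $\xi_A=0$ for every $(r+1)$-subset $A$ of its vertices that is not a face of the copy. Let $Z$ count the exact copies. Since $r\in I$, we have $\mathbb EZ\asymp\mu(S)$. Vertex-disjoint copies are independent, so
$$\operatorname{Var}Z=O\Big(\sum_J\mu(S)^2/\mu(J)\Big),$$
where $J$ ranges over subcomplexes of $S$ with at least one vertex. By Lemma 12 and the Paley–Zygmund inequality, $Z\ge\mathbb EZ/2$ with probability bounded away from zero. If $\mu(S)\to\infty$, Chebyshev's inequality gives this whp.

The expected number of copies with a facet that is extended by a vertex outside the copy is $O(\mu(S)\lambda_{d+1})=o(\mathbb EZ)$. So whp there are fewer than $\mathbb EZ/2$ of them.

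A facet of an exact copy cannot be extended by a vertex of the copy either. The extension would have at least $r+1$ vertices and would contain a missing face of $S$. It would therefore contain a non-face of $S$ with exactly $r+1$ vertices.

With the required probability, then, $X$ contains a sphere of dimension at least $d$ whose facets are all maximal in $X$. No sequence of collapses removes it. ∎

### Proof of Theorem 4

Here $\lambda=c^d$, so part (b) follows from Theorem 1(b). For part (a) we combine Theorem 1(a) with a vertex-degree argument of the kind used in [M, N].

Let $O=S_1$ be the cross-polytope boundary. Its graph is connected and $2d$-regular, hence strictly balanced. It has $2d+2$ vertices and $2^{d+1}(d+1)!$ automorphisms. For a strictly balanced graph $H$ and $p=cn^{-v(H)/e(H)}$, the number of copies of $H$ is asymptotically Poisson with mean $c^{e(H)}/|\mathrm{Aut}\,H|$ [B]. This gives the stated law for the number of copies of $O$.

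By the first moment, whp every set $U$ of at most $(2d+2)C_*$ vertices spans at most $d|U|$ edges. Assume this and the conclusion of Theorem 1(a). Then:

**(†)** A connected subgraph on at most $(2d+2)C_*$ vertices with minimum degree at least $2d$ is $2d$-regular. If it contains the graph of a copy of $O$, it equals that graph.

In particular, distinct copies of $O$ are vertex-disjoint.

*Each copy of $O$ is an induced subcomplex and a core component.* Let $U$ be the vertex set of the core component containing it. Order $U$, starting with the copy, so that each further vertex has at least $d$ earlier neighbours. By the edge bound, the copy is induced and each further vertex has exactly $d$ earlier neighbours. The last further vertex would then have degree $d$ in $X[U]$, whereas every vertex of a core has degree at least $d+1$. So there is no further vertex.

The cells of the copies of $O$ are therefore maximal. Let $X'$ be obtained by deleting them. The core components of $X'$ are the remaining core components of $X$. By Lemma 10, it suffices to show that $X'$ is $(d+1)$-reducible.

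Suppose it is not, and take a minimal $U$ for which $X'[U]$ is not $(d+1)$-reducible. By Lemma 10, $U$ is the vertex set of a connected core, so $|U|\le C_*$. By Lemma 9, no vertex link of $X'[U]$ is $d$-reducible. If a vertex lies in no copy of $O$, its link is a clique complex, and so has at least $2d$ vertices by Proposition 11.

Add to $U$ the vertices of all copies of $O$ that meet it. The resulting induced graph satisfies the hypotheses of (†). If some copy meets $U$, then $U$ lies inside that copy and $X'[U]$ has no cells, a contradiction. So no copy meets $U$. Hence $K=X[U]=X'[U]$ has a $2d$-regular graph.

Let $L$ be a vertex link of $K$. It is a clique complex on $2d$ vertices that is not $d$-reducible. By Proposition 11, deleting any vertex makes it $d$-reducible. By Lemma 9 and Proposition 11, every vertex of $L$ has at least $2d-2$ neighbours in $L$. Since $L$ is not a cone, its non-edges form a perfect matching.

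Fix a vertex $v$ of $K$. Each neighbour $w$ of $v$ has exactly one neighbour $v_w\ne v$ that is not adjacent to $v$. If $w,w'$ are adjacent neighbours of $v$, the structure of $\operatorname{lk}w$ shows that $v_w$ is adjacent to $w'$. So $v_{w'}=v_w$. Since $d\ge2$, the link of $v$ is connected, and all the $v_w$ coincide. This vertex, together with $v$ and its link, forms a copy of $O$ in $K$. This contradiction completes the proof. ∎
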